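\documentclass[11pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{natbib}
\usepackage[colorlinks=true,allcolors=green!50!black]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{example}{Example}
\newtheorem{protocol}{Protocol}

\DeclareMathOperator{\soc}{sc}
\DeclareMathOperator{\CC}{CC}
\DeclareMathOperator{\loss}{loss}
\renewcommand{\top}{\mathrm{top}}
\newcommand{\E}{\mathbb{E}}

\title{The Trade-off Between Rounds and Bits in Deterministic Metric Voting}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
To achieve constant metric distortion with $m$ candidates, a deterministic voting rule needs $\Omega(m)$ bits per voter if it asks once, but only $O(\log m)$ bits if it may question the voters one after another. Kempe (2020) left the power of multi-round protocols as an open problem. In this paper, we determine it up to logarithmic factors: for large electorates and every number $r$ of rounds, constant distortion costs $\widetilde\Theta(m^{1/r})$ bits per voter. Our protocols build on the poll-based approval ballots of Frank and Peters (2026) and search these ballots for a widely approved candidate without ever collecting them. With a constant number of extra rounds, they achieve distortion $3+\varepsilon$. Our lower bound applies to every distortion $D$ and holds already on the line. Consequently, with polylogarithmically many bits per voter and polynomially many voters, $\Theta(\log m/\log\log m)$ rounds are necessary and sufficient for every constant distortion above $3$. Finally, we show that with $n$ voters and unlimited rounds, the optimal total communication is $\Theta(n\log m/D)$.
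\end{abstract}

\section{Introduction}

A voting rule can only be as good as the information it collects. The framework of \emph{metric distortion} \citep{ABEPS18} makes this dependence quantitative. Voters and candidates are points of an unknown metric space, and every voter ranks the candidates by distance. A rule sees only ordinal information and is judged by how far the total distance from the voters to its winner can exceed that of the best candidate. Given complete rankings, the best ratio that a deterministic rule can guarantee is $3$ \citep{ABEPS18,GHS20}.

Complete rankings are long, and one would like to ask for less. \citet{Kem20} proved that this is hardly possible in a single round: if every voter sends $\ell$ bits about $m$ candidates, then a deterministic rule has distortion $\Omega(m/\ell)$. Interaction changes the picture. The Plurality Veto rule of \citet{KK22} has distortion $3$, although each voter only names two candidates. However, its voters speak one at a time, so the number of rounds grows with the electorate. Neither extreme resembles an election with a few short ballots in succession. Kempe explicitly left the distortion of multi-round protocols with limited communication for future work. How many bits are needed with two rounds, or with ten? Do constantly many rounds of polylogarithmic messages suffice if we accept a large constant distortion?

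In this work, we answer these questions. Our starting point is the two-round protocol of \citet{FP26}. There, a poll of first choices is published, and each voter approves candidates from the top of her ranking until they hold a fixed share of the poll. Such a ballot may take $\Theta(m)$ bits to write down, but it has two useful features. First, a candidate drawn from the poll is approved by a constant fraction of the voters in expectation. Second, every approval shows that the voter likes the candidate at least as much as the first choices of many other voters. By the second feature, any widely approved candidate is a good winner. By the first, we can find one through a search in which voters report only a few averages of their ballots. We then prove that no protocol does substantially better than this search.

\subsection{Our Contribution}

Let $\CC_r(n,m,D)$ be the least total number of bits with which a deterministic $r$-round protocol achieves distortion $D$ for $n$ voters and $m$ candidates. Our main result (Corollary~\ref{cor:largeD} and Theorem~\ref{thm:lower}) is that for $D\ge14$ and $n\ge 6rDm\ln m$,
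\[
\frac{n}{D}\cdot\frac{m^{1/r}-1}{2r}\;\le\;\CC_r(n,m,D)\;\le\;O\!\left(\frac nD\Big(\log m+r\log(2r)\,(m\log m)^{1/r}\Big)\right).
\]
For fixed $r$, the two sides differ by a factor of $O((\log m)^{1/r})$. For example, constant distortion in two rounds requires $\Omega(\sqrt m)$ bits per voter, and $O(\sqrt{m\log m})$ bits suffice. The lower bound holds for every $D>1$. It allows different voters to be asked different questions and to send messages of different lengths.

We then show that near-optimal distortion is barely more expensive. Using $O_\varepsilon(1)$ additional rounds and $O_\varepsilon(\log(nm))$ additional bits per voter, the same search gives distortion $3+\varepsilon$ (Theorem~\ref{thm:three}). This determines the number of rounds needed with polylogarithmic messages: for polynomially many voters, it is $\Theta(\log m/\log\log m)$ for every constant distortion above $3$ (Corollary~\ref{cor:rounds}).

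Finally, we remove the limit on rounds and prove that $\CC_\infty(n,m,D)=\Theta(n\log m/D)$ for $3\le D\le n$ (Theorem~\ref{thm:unlimited}). Hence, the communication of Plurality Veto is asymptotically optimal among all deterministic protocols with constant distortion.

\subsection{Related Work}

The communication complexity of specific voting rules was studied by \citet{CS05}. Trade-offs between bits and distortion for normalized utilities are due to \citet{MPSW19} and \citet{MSW20}. In the metric setting, randomization removes the difficulty, since returning the first choice of a random voter has distortion below $3$ \citep{AP17}. We therefore only consider deterministic protocols.

The one-round lower bound of \citet{Kem20} is $(2m-4)/\ell-1$ and assumes that all voters use the same encoding. We reuse his idea of restricting the possible messages by fixing the bottom of the rankings. Our new ingredient is an invariant that survives from one round to the next. For $r=1$, it recovers his bound up to a constant factor without the assumption on encodings.

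The closest work on multi-round protocols is that of \citet{CCW26}, who propose Tree Plurality Veto as a way of voting in few rounds with little communication. They also show that distortion $D$ requires $2n/(D+1)$ bits in total, regardless of the number of rounds. For self-delimiting messages, Theorem~\ref{thm:unlimited} improves this by a factor of order $\log m$. We are not aware of an earlier lower bound that trades rounds against bits for arbitrary constant distortion. Other models of limited information include majority comparisons, truncated ballots and sampled voters \citep{AFP22}, as well as elicited pairwise comparisons \citep{EHM24}.

Our upper bounds take the poll-based ballots and their averaging property from \citet{FP26}. The underlying comparison between pairs of voters goes back to \citet{MW19}. For distortion $3+\varepsilon$, we construct an approximate version of the matching used by \citet{GHS20} and \citet{KK22}. The search itself is the method of conditional expectations.

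\section{Preliminaries and Notation}

There is a set $N=[n]$ of \emph{voters} and a set $C$ of $m\ge2$ \emph{candidates}. Voter $i$ has a strict ranking $\succ_i$ of $C$ with first choice $\top(i)$, and $a\succsim_i c$ means $a\succ_i c$ or $a=c$. A set $I\subseteq C$ is a \emph{prefix} of a ranking if all members of $I$ precede all other candidates. A \emph{poll} is a probability distribution $q$ on $C$, and we write $q(A)=\sum_{c\in A}q(c)$. The symbol $\log$ denotes the binary logarithm.

A pseudo-metric $d$ on $N\cup C$ is \emph{consistent} with the rankings if $a\succ_i c$ implies $d(i,a)\le d(i,c)$. The \emph{social cost} of $c$ is $\soc(c)=\sum_{i\in N}d(i,c)$.

A \emph{protocol} runs in rounds. In each round, all voters simultaneously write a binary string on a public board. The string of voter $i$ is determined by $i$, by $\succ_i$, and by the \emph{transcript} of the earlier rounds. As usual, messages are self-delimiting: given the transcript, the strings that $i$ might write form a prefix-free set.\footnote{A voter who is not asked anything writes the empty string. The convention only prevents silence from carrying information. Without it, a voter could name a candidate with one bit by choosing the round in which she speaks.} The transcript determines when the protocol stops and who wins. The \emph{cost} of a protocol is the largest total number of bits written on any profile. It has \emph{distortion} at most $D$ if its winner $a$ satisfies $\soc(a)\le D\soc(b)$ for every profile, every consistent $d$ and every $b\in C$. We write $\CC_r(n,m,D)$ for the least cost of such a protocol with at most $r$ rounds, and $\CC_\infty(n,m,D)$ if the number of rounds is unrestricted.

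We use the standard \emph{rectangle property} \citep{KN97}. The profiles that produce a given partial or complete transcript form a product $R_1\times\dots\times R_n$, where $R_i$ is the set of rankings under which voter $i$ writes her part of that transcript.

\section{Communication Bounds for \texorpdfstring{$r$}{r} Rounds}

Both of our protocols end with the same subroutine. It is given a public poll $q$, and every voter $i$ privately holds an approval ballot $A_i\subseteq C$. A candidate drawn from $q$ has $\sum_i q(A_i)$ approvals in expectation, and the goal is to find a candidate that does almost as well.

\begin{protocol}[Approval Search]\label{pro:search}
Let $K,h\ge1$ be integers and $\eta>0$. Let $Q$ be the support of $q$, and assume $|Q|\le K^h$. For $t=1,\dots,h$:
\begin{enumerate}
\item Split $Q$ in a fixed way into at most $K$ non-empty blocks of size at most $K^{h-t}$.
\item For every block $Q'$, every voter $i$ reports $q(A_i\cap Q')/q(Q')$, rounded down to a multiple of $\eta/h$.
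\item Replace $Q$ by a block for which the sum of the reports is largest.
\end{enumerate}
Return the only remaining member of $Q$.
\end{protocol}

\begin{example}
Let $q$ be uniform on $\{c_1,c_2,c_3,c_4\}$, let $K=h=2$, and ignore the rounding. Suppose that four voters hold the ballots $\{c_1,c_3\}$, $\{c_2,c_3\}$, $\{c_3,c_4\}$ and $\{c_1,c_4\}$, so that $\sum_iq(A_i)=2$. In the first round, the reports for the block $\{c_1,c_2\}$ sum to $3/2$ and those for $\{c_3,c_4\}$ sum to $5/2$. In the second round, $c_3$ beats $c_4$ by three approvals to two and is returned.
\end{example}

\begin{lemma}\label{lem:search}
Approval Search takes $h$ rounds, in each of which every voter sends at most $K\lceil\log(h/\eta+1)\rceil$ bits. It returns a candidate with at least $\sum_iq(A_i)-\eta n$ approvals.
\end{lemma}
\begin{proof}
A report takes one of at most $h/\eta+1$ values, which gives the bound on the bits. For a non-empty subset $Q$ of the support, let $\alpha(Q)=\sum_iq(A_i\cap Q)/q(Q)$. When $Q$ is split, $\alpha(Q)$ is the average of the values $\alpha(Q')$ with weights $q(Q')/q(Q)$. Thus, some block has $\alpha(Q')\ge\alpha(Q)$. The reports for any block $Q'$ sum to a number between $\alpha(Q')-\eta n/h$ and $\alpha(Q')$, so $\alpha$ decreases by at most $\eta n/h$ per round. Initially it equals $\sum_iq(A_i)$, and at the end it is the number of approvals of the returned candidate.
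\end{proof}

\subsection{Upper Bound}

The direct way to use Approval Search is to spend the first round on a plurality poll. This leaves $r-1$ rounds for the search and leads to the exponent $1/(r-1)$. To reach $1/r$, we let the first round also hold an election between blocks of candidates. Given a poll on a set of alternatives, a voter's \emph{poll ballot} is the shortest prefix of her ranking of these alternatives that has mass at least $1/3$. This is the ballot of \citet{FP26} with threshold $1/3$.

\begin{protocol}[Poll and Search]\label{pro:main}
Let $\lambda=\lceil\log m\rceil$ and $K=\lceil(m\lambda)^{1/r}\rceil$. Split $C$ into $\lceil m/K^{r-1}\rceil$ non-empty blocks of size at most $K^{r-1}$.
\begin{enumerate}
\item In the first round, every voter lists her favorite candidate of each block, in her order of preference. This defines her ranking of the blocks.
\item Give each block the share of voters whose first choice it contains. Compute all poll ballots over blocks, and let $Q^*$ be a block that lies in the most ballots. If $r=1$, return its only member.
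\item Let $f(j)$ be the favorite of voter $j$ in $Q^*$, and let $q(c)=|\{j:f(j)=c\}|/n$. Every voter $i$ privately forms her poll ballot $A_i\subseteq C$ with respect to $q$.
\item Return the result of Approval Search with parameters $K$, $h=r-1$ and $\eta=1/21$.
\end{enumerate}
\end{protocol}

Steps 2 and 3 need no communication. For the analysis, fix a profile, a consistent pseudo-metric $d$ and a candidate $b$, and abbreviate $d_i=d(i,b)$. We first record what a single comparison reveals.

\begin{lemma}\label{lem:compare}
If $a\succsim_i c$, then $d(i,a)\le d_i+d(c,b)$ and $d(a,b)\le2d_i+d(c,b)$. Moreover, $d(\top(j),b)\le2d_j$ for every voter $j$.
\end{lemma}
\begin{proof}
We have $d(i,a)\le d(i,c)\le d_i+d(c,b)$ and $d(a,b)\le d(i,a)+d_i$. For the last claim, apply the second inequality to the comparison $\top(j)\succsim_j b$.
\end{proof}

An approval on a poll ballot provides such a comparison with the favorites of two thirds of the electorate. If there are many approvals, one of these comparisons involves two voters close to $b$.

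\begin{lemma}\label{lem:pair}
Let $0<\theta\le1/3$, and let $W$ be a set of at least $\theta n$ voters. For each $i\in W$, let $U_i$ be a set of at least $2n/3$ voters. Then there are $i\in W$ and $j\in U_i$ with $d_i+d_j\le\soc(b)/(\theta n)$.
\end{lemma}
\begin{proof}
Choose $i\in W$ minimizing $d_i$, and then $j\in U_i$ minimizing $d_j$. If $d_i<d_j$, then $\soc(b)\ge\frac{2n}3d_j\ge\theta n(d_i+d_j)$. Otherwise, all voters in $W\cup U_i$ are at distance at least $d_j$ from $b$, and those in $W$ are at distance at least $d_i$. Hence,
\[
\soc(b)\ge|W|(d_i-d_j)+|W\cup U_i|\,d_j\ge\theta n(d_i-d_j)+2\theta n\,d_j=\theta n(d_i+d_j).\qedhere
\]
\end{proof}

We apply this lemma once to the election between blocks and once to the search.

\begin{lemma}\label{lem:block}
The block $Q^*$ contains a candidate $c^*$ with $d(c^*,b)\le6\soc(b)/n$.
\end{lemma}
\begin{proof}
Every ballot over blocks has mass at least $1/3$. A block drawn from the poll therefore lies in at least $n/3$ ballots in expectation, and so the set $W$ of voters approving $Q^*$ has size at least $n/3$. For $i\in W$, the blocks that $i$ ranks strictly above $Q^*$ have mass below $1/3$. Thus, the set $U_i$ of voters whose first choice lies in one of the other blocks has size more than $2n/3$.

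Take $i$ and $j$ from Lemma~\ref{lem:pair} with $\theta=1/3$, and let $c^*$ be the favorite of $i$ in $Q^*$. Voter $i$ weakly prefers $c^*$ to her favorite in the block of $\top(j)$, and hence $c^*\succsim_i\top(j)$. Lemma~\ref{lem:compare} gives $d(c^*,b)\le2d_i+2d_j\le6\soc(b)/n$.
\end{proof}

\begin{theorem}\label{thm:upper}
For all $n$, $m$ and $r$, Poll and Search takes $r$ rounds and has distortion at most $14$. Every voter sends $O\big(\log m+r\log(2r)(m\log m)^{1/r}\big)$ bits in total.
\end{theorem}
\begin{proof}
Since $m\lambda\le K^r$, the first message has at most $(m/K^{r-1}+1)\lambda\le K+\lambda$ bits. The poll $q$ is supported on $Q^*$, which has at most $K^{r-1}$ members. So Lemma~\ref{lem:search} applies, and each later message has at most $K\lceil\log(21r)\rceil$ bits.

Let $a$ be the winner. Since $\soc(a)\le\soc(b)+n\,d(a,b)$, it suffices to show $d(a,b)\le13\soc(b)/n$. For $r=1$, this follows from Lemma~\ref{lem:block}. For $r\ge2$, Lemma~\ref{lem:search} shows that the set $W$ of voters approving $a$ has size at least $(\frac13-\frac1{21})n=\frac27n$. For $i\in W$, the candidates that $i$ strictly prefers to $a$ have $q$-mass below $1/3$. Hence, $U_i=\{j:a\succsim_if(j)\}$ has size more than $2n/3$. Take $i$ and $j$ from Lemma~\ref{lem:pair} with $\theta=2/7$. Applying Lemma~\ref{lem:compare} to $a\succsim_if(j)$ and to $f(j)\succsim_jc^*$, we obtain
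\[
d(a,b)\le2d_i+d(f(j),b)\le2d_i+2d_j+d(c^*,b)\le(7+6)\frac{\soc(b)}n.\qedhere
\]
\end{proof}

If a larger distortion is acceptable, we can ignore most voters. A sharper form of the following observation is due to \citet{AFP22}.

\begin{lemma}\label{lem:subset}
Running a protocol of distortion at most $D_0$ on a fixed set of $n'\ge1$ voters gives distortion at most $1+(D_0+1)n/n'$ for the whole electorate.
\end{lemma}
\begin{proof}
Summing $d(a,b)\le d(i,a)+d_i$ over the $n'$ voters gives $n'd(a,b)\le(D_0+1)\soc(b)$. Now use $\soc(a)\le\soc(b)+n\,d(a,b)$.
\end{proof}

\begin{corollary}\label{cor:largeD}
For $14\le D\le n$, we have $\CC_r(n,m,D)=O\big(\frac nD\big(\log m+r\log(2r)(m\log m)^{1/r}\big)\big)$.
\end{corollary}
\begin{proof}
Run Poll and Search on $\min\{n,\lceil15n/(D-1)\rceil\}=O(n/D)$ voters.
\end{proof}

\subsection{Near-Optimal Distortion}

As a second application of Approval Search, we lower the distortion to $3+\varepsilon$. We want a candidate $a$ for which almost every voter $i$ can be matched to a different voter $j$ with $a\succsim_i\top(j)$. Our plan is to fix the matching first and to search for $a$ afterwards. To this end, each voter will be matched to a first choice that lies in a low quantile of the current poll for her. Then she approves almost all of the poll that remains at the end.

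The difficulty is that voters who speak simultaneously may all ask for the same partner. We avoid this with a sampler-type construction, whose existence follows from a standard probabilistic argument \citep[see, e.g.,][]{Vad12}.

\begin{lemma}\label{lem:offers}
Let $\gamma\in(0,1)$, and consider $s\ge1$ voters and $s$ tokens. Suppose that each voter $i$ privately holds a set $L_i$ of at least $\gamma s$ tokens. There is a deterministic one-round procedure in which each voter sends $O(\gamma^{-1}\log(2s))$ bits and thereby \emph{offers} a subset of $L_i$, such that every maximal matching of voters to tokens they offer has more than $\gamma s/6$ edges.
\end{lemma}
\begin{proof}
Identify the tokens with $[s]$ and let $\ell=\lceil\gamma^{-1}\log(64s)\rceil$. For each voter $i$, draw $\ell$ independent uniform permutations $\pi_{i,1},\dots,\pi_{i,\ell}$ of $[s]$. Her $s$ \emph{hands} are the sequences $(\pi_{i,1}(t),\dots,\pi_{i,\ell}(t))$ for $t\in[s]$. Call a voter \emph{bad} for a set $S$ of tokens if one of her hands has at least $\gamma\ell$ entries in $S$, counted with multiplicity.

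Fix $S$ with $|S|\le\gamma s/6$ and let $g=\lceil\gamma\ell\rceil$. The entries of one hand are independent and uniform. So the probability that at least $g$ of them lie in $S$ is at most
\[
\binom\ell g\Big(\frac\gamma6\Big)^g\le\Big(\frac e6\Big)^g\le2^{-\gamma\ell}\le\frac1{64s}.
\]
Thus, each voter is bad for $S$ with probability at most $1/64$, independently of the others. The probability that at least $s/2$ voters are bad for $S$ is at most $2^s64^{-s/2}=4^{-s}$. There are at most $2^s$ sets $S$. We can therefore fix the permutations, once and for all, so that fewer than $s/2$ voters are bad for each such $S$.

The hands of voter $i$ together have $\ell|L_i|\ge\gamma\ell s$ entries in $L_i$, so one hand has at least $\gamma\ell$ of them. She names the first such hand and marks its entries in $L_i$. This takes $\lceil\log s\rceil+\ell$ bits, and the marked tokens are her offer.

Suppose that a maximal matching has at most $\gamma s/6$ edges, and let $S$ be its set of tokens. Fewer than $s/2$ voters are bad for $S$ and at most $s/6$ are matched, so some voter is neither. Her hand has at least $\gamma\ell$ marked entries and fewer than $\gamma\ell$ entries in $S$. She therefore offers an unmatched token, contradicting maximality.
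\end{proof}

\begin{protocol}[Match and Search]\label{pro:match}
Let $\varepsilon\in(0,1]$, $\eta=\varepsilon/24$ and $\gamma=\eta^2$.
\begin{enumerate}
\item Every voter $j$ announces $\top(j)$. This creates a token $j$. Initially, all voters and tokens are unmatched.
\item While the number $s$ of unmatched voters exceeds $\eta n$, run the following \emph{phase}. Each unmatched voter $i$ orders the $s$ unmatched tokens $j$ by her preference for $\top(j)$, breaking ties by index. She lets $L_i$ consist of the last $\lceil\gamma s\rceil$ tokens and makes an offer as in Lemma~\ref{lem:offers}. A maximal matching of the offers is added to the matching. We write $\varphi(i)$ for the token matched to $i$.
\item Let $Y$ be the set of tokens that were unmatched at the start of the last phase, and let $q$ be the distribution of $\top(j)$ for a uniform $j\in Y$. Matched voters set $A_i=\{c:c\succsim_i\top(\varphi(i))\}$, and all others set $A_i=\emptyset$.
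\item Return the result of Approval Search with parameters $K=\lceil m^{1/r}\rceil$, $h=r$ and $\eta$.
\end{enumerate}
\end{protocol}

\begin{theorem}\label{thm:three}
Match and Search has distortion at most $3+\varepsilon$ and takes $r+O(\varepsilon^{-2}\log(2/\varepsilon))$ rounds. Every voter sends $O\big(r\log(2r/\varepsilon)\,m^{1/r}\big)+O_\varepsilon(\log(nm))$ bits in total.
\end{theorem}
\begin{proof}
By Lemma~\ref{lem:offers}, each phase multiplies $s$ by at most $1-\gamma/6$. So there are at most $\lceil6\gamma^{-1}\ln(1/\eta)\rceil$ phases. Together with Lemma~\ref{lem:search}, this gives the bounds on rounds and bits.

Let $i$ be a matched voter. All tokens of $Y$ were unmatched at the start of the phase in which $i$ was matched. Each $j\in Y$ with $\top(j)\notin A_i$ came after $\varphi(i)$ in her order in that phase. Since $\varphi(i)\in L_i$, there are at most $\lceil\gamma s\rceil-1<\gamma n$ such tokens. As $|Y|>\eta n$, we get $q(A_i)\ge1-\gamma/\eta=1-\eta$. At least $(1-\eta)n$ voters are matched, so $\sum_iq(A_i)\ge(1-2\eta)n$. By Lemma~\ref{lem:search}, the set $W$ of voters approving the winner $a$ has size at least $(1-3\eta)n\ge n/2$.

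For $i\in W$, Lemma~\ref{lem:compare} gives $d(i,a)\le d_i+2d_{\varphi(i)}$ and $d(a,b)\le2d_i+2d_{\varphi(i)}$. Since $\varphi$ is injective, summing the second inequality over $W$ yields $d(a,b)\le4\soc(b)/|W|\le8\soc(b)/n$. Using $d(i,a)\le d_i+d(a,b)$ for the voters outside $W$, we conclude that
\[
\soc(a)\le\soc(b)+2\sum_{i\in W}d_{\varphi(i)}+3\eta n\,d(a,b)\le(3+24\eta)\soc(b)=(3+\varepsilon)\soc(b).\qedhere
\]
\end{proof}

\subsection{Lower Bound}

We now show that the exponent $1/r$ is optimal, whatever constant distortion is allowed. All our lower bounds use the same three points on the line. They turn a bound on the distortion into a condition on transcripts.

\begin{lemma}\label{lem:line}
Consider a complete transcript of a protocol with distortion at most $D$, with winner $a$ and rectangle $R_1\times\dots\times R_n$. Let $I\subseteq C\setminus\{a\}$ be non-empty, and let $z$ be the number of voters $i$ for whom $I$ is not a prefix of any ranking in $R_i$. Then $z\ge2n/(D+1)$.
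\end{lemma}
\begin{proof}
Give each of these $z$ voters an arbitrary ranking from $R_i$ and place her at $1$. Give every other voter a ranking from $R_i$ with prefix $I$ and place her at $0$. Place $I$ at $0$ and $C\setminus I$ at $2$. This metric is consistent, and the profile produces the given transcript. The members of $I$ have social cost $z$, while $\soc(a)=2n-z$. Hence, $2n-z\le Dz$.
\end{proof}

Our adversary keeps a common \emph{tail}, that is, a sequence of distinct candidates intended for the bottom of all rankings. Directly above the tail, it keeps a window of positions that it can still fill in \emph{any} way while losing only a few voters. If some filling of a part of the window would rule out many of the possible next messages, the adversary commits to that filling before the voters speak. Short messages allow only a few such commitments, so a part of the window survives the round.

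Formally, an \emph{extension} of a tail $\tau$ is a sequence $\sigma$ of distinct candidates that do not occur in $\tau$. We write $\sigma\tau$ for the tail that has $\sigma$ directly above $\tau$. Given a transcript with rectangle $R_1\times\dots\times R_n$, voter $i$ \emph{admits} a tail if some ranking in $R_i$ ends with it. For $w\ge1$ with $|\tau|+w\le m$, we call the transcript \emph{$(\tau,w,z)$-open} if, for every extension $\sigma$ of $\tau$ of length $w$, at most $z$ voters do not admit $\sigma\tau$.

\begin{lemma}\label{lem:round}
Consider a protocol of cost $T$. Let $\delta>0$ satisfy $\delta n\ge3m\ln m$, and let $K=\lfloor T/(\delta n)\rfloor+1$. Every $(\tau,Kw,z)$-open transcript can be continued by one round to a $(\pi,w,z+2\delta n)$-open transcript, for some tail $\pi$ with $|\pi|+w\le|\tau|+Kw$.
\end{lemma}
\begin{proof}
Let $R_1\times\dots\times R_n$ be the current rectangle. For a tail $\pi$, let $\Phi_i(\pi)$ be the set of messages that voter $i$ sends in the next round under the rankings in $R_i$ that end with $\pi$. These sets can only shrink when $\pi$ is extended. Define
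\[
\Psi(\pi)=\sum_{i\in N}\log\max\{1,|\Phi_i(\pi)|\}.
\]
A non-empty prefix-free set $\Phi_i(\tau)$ contains a string of length at least $\log|\Phi_i(\tau)|$. By the rectangle property, there is a profile on which all voters with $\Phi_i(\tau)\neq\emptyset$ send such strings. Hence, $\Psi(\tau)\le T$.

\emph{Choosing the tail.} For an extension $\sigma$ of $\pi$, let
\[
\loss(\sigma,\pi)=\sum_{i:\,\Phi_i(\sigma\pi)\ne\emptyset}\left(1-\frac{|\Phi_i(\sigma\pi)|}{|\Phi_i(\pi)|}\right).
\]
Since $1-x\le\log(1/x)$ for $x\in(0,1]$, we have $\loss(\sigma,\pi)\le\Psi(\pi)-\Psi(\sigma\pi)$. Start with $\pi=\tau$. As long as some extension $\sigma$ of length $w$ has $\loss(\sigma,\pi)>\delta n$, replace $\pi$ by $\sigma\pi$. Each step lowers the non-negative quantity $\Psi$ by more than $\delta n$, so there are at most $K-1$ steps. The final tail $\pi$ thus satisfies $|\pi|+w\le|\tau|+Kw$, and all its extensions of length $w$ have loss at most $\delta n$.

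\emph{Choosing the messages.} Independently for each voter $i$, choose a uniformly random message from $\Phi_i(\pi)$. If this set is empty, choose the message of an arbitrary ranking in $R_i$. Every outcome is a transcript that some profile produces.

Fix an extension $\sigma$ of $\pi$ of length $w$. The tail $\sigma\pi$ is a final segment of $\sigma'\tau$ for some extension $\sigma'$ of $\tau$ of length $Kw$. Since the old transcript is $(\tau,Kw,z)$-open, at most $z$ voters have $\Phi_i(\sigma\pi)=\emptyset$. Any other voter admits $\sigma\pi$ after the round exactly if her chosen message lies in $\Phi_i(\sigma\pi)$. The number of voters for whom this fails is a sum of independent indicators with mean $\loss(\sigma,\pi)\le\delta n$. By the Chernoff bound, it exceeds $2\delta n$ with probability at most $e^{-\delta n/3}\le m^{-m}$. There are at most $m!<m^m$ extensions $\sigma$, so some choice of messages works for all of them.
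\end{proof}

\begin{theorem}\label{thm:lower}
For $D>1$, $r\ge1$ and $n\ge6rDm\ln m$, we have
\[
\CC_r(n,m,D)\ge\frac{n\,(m^{1/r}-1)}{2rD}.
\]
This holds even if voters and candidates are known to lie on a line.
\end{theorem}
\begin{proof}
Take a protocol of cost $T$ and distortion at most $D$, padded with empty rounds so that it has exactly $r$ rounds. Let $\delta=1/(2rD)$, so that $\delta n\ge3m\ln m$, and define $K$ as in Lemma~\ref{lem:round}. Suppose that $K^r\le m-1$.

The empty transcript is $(\emptyset,K^r,0)$-open. Applying Lemma~\ref{lem:round} $r$ times gives a complete transcript that is $(\tau,1,n/D)$-open for a tail $\tau$ with $|\tau|+1\le m-1$. Let $a$ be its winner. If $a$ does not occur in $\tau$, let $\sigma=(a)$. Otherwise, let $\sigma$ be any extension of length one. The set $I$ of candidates outside $\sigma\tau$ is non-empty and does not contain $a$. All but at most $n/D$ voters admit $\sigma\tau$ and thus have a ranking in $R_i$ with prefix $I$. Since $n/D<2n/(D+1)$, this contradicts Lemma~\ref{lem:line}.

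Hence, $K^r\ge m$, which gives $2rDT/n+1\ge K\ge m^{1/r}$.
\end{proof}

Combining the two sides, we obtain the number of rounds needed with short messages.

\begin{corollary}\label{cor:rounds}
Fix $D>3$ and $c\ge2$, and let $m^2\le n\le m^c$. As $m\to\infty$, the least number of rounds in which distortion $D$ can be achieved with $n(\log m)^c$ bits is $\Theta(\log m/\log\log m)$.
\end{corollary}
\begin{proof}
For the upper bound, apply Theorem~\ref{thm:three} with $\varepsilon=\min\{1,D-3\}$ and $r=\lceil2\log m/\log\log m\rceil$. Then $m^{1/r}\le\sqrt{\log m}$, and every voter sends $O((\log m)^{3/2})$ bits. For the lower bound, we may assume that the protocol has $r\le\log m$ rounds. For large $m$, Theorem~\ref{thm:lower} then applies and yields $m^{1/r}\le1+2rD(\log m)^c\le(\log m)^{c+2}$.
\end{proof}

\section{Unlimited Rounds}

The bound of Theorem~\ref{thm:lower} fades once $r$ is of order $\log m$. One might hope that with enough rounds, the voters could share the work of naming a good candidate and send only a constant number of bits each. We show that they cannot. By Lemma~\ref{lem:line}, a transcript has to rule out common prefixes of all sizes. The prefixes of a random ranking at the sizes $m/4,m/16,\dots$ are only weakly correlated, so each of these scales has to be paid for separately.

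Let $m\ge4$ and $J=\lfloor\log_4m\rfloor$. Define a random chain $C=X_0\supseteq X_1\supseteq\dots\supseteq X_J$, where $X_j$ keeps each member of $X_{j-1}$ independently with probability $1/4$. The law $\mu_j$ of $X_j$ is the product measure with marginals $p_j=4^{-j}$. The next lemma follows the usual spectral argument for random walks on expanders \citep{AKS87}.

\begin{lemma}\label{lem:chain}
Let $\mathcal F$ be a family of subsets of $C$, and let $f_j=1-\mu_j(\mathcal F)$. Then
\[
\Pr[X_1,\dots,X_J\in\mathcal F]\le\exp\Big(-\frac38\sum_{j=1}^Jf_j\Big).
\]
\end{lemma}
\begin{proof}
Write $\|\cdot\|_j$ for the norm of $L^2(\mu_j)$. For $1\le j\le J$, the functions
\[
\chi_{j,S}(X)=\prod_{c\in S}\frac{\mathbf 1[c\in X]-p_j}{\sqrt{p_j(1-p_j)}},\qquad S\subseteq C,
\]
form an orthonormal basis of this space. For $2\le j\le J$, let $(M_jg)(X)=\E[g(X_j)\mid X_{j-1}=X]$. Given $X_{j-1}$, the coordinates of $X_j$ are independent, and $\mathbf1[c\in X_j]-p_j$ has mean $\frac14(\mathbf1[c\in X_{j-1}]-p_{j-1})$. Therefore, $M_j\chi_{j,S}=\rho_j^{|S|}\chi_{j-1,S}$ with $\rho_j=\frac12\sqrt{(1-p_{j-1})/(1-p_j)}\le\frac12$. It follows that
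\[
\|M_jg\|_{j-1}^2\le\tfrac14\|g\|_j^2+\tfrac34(\E_{\mu_j}g)^2.
\]
If $g$ vanishes outside $\mathcal F$, the Cauchy--Schwarz inequality gives $(\E_{\mu_j}g)^2\le(1-f_j)\|g\|_j^2$, and hence $\|M_jg\|_{j-1}^2\le(1-\frac34f_j)\|g\|_j^2$.

Set $g_J=\mathbf1_{\mathcal F}$ and $g_{j-1}=\mathbf1_{\mathcal F}\cdot M_jg_j$. By the Markov property, the probability in the statement equals $\E_{\mu_1}g_1$. Its square is at most
\[
(1-f_1)\|g_1\|_1^2\le\prod_{j=1}^J\Big(1-\frac34f_j\Big)\le\exp\Big(-\frac34\sum_{j=1}^Jf_j\Big).\qedhere
\]
\end{proof}

\begin{theorem}\label{thm:unlimited}
For all $n\ge1$, $m\ge4$ and $D\ge3$, we have
\[
\CC_\infty(n,m,D)\ge\frac{n\lfloor\log_4m\rfloor}{3(D+1)}.
\]
For $3\le D\le n$, this is tight up to a constant factor.
\end{theorem}
\begin{proof}
Take a protocol of cost $T$ and distortion at most $D$. Let each voter draw an independent copy of the chain. She ranks $X_J$ first, then $X_{J-1}\setminus X_J$, and so on, breaking ties by a fixed order. Every $X_j$ is then a prefix of her ranking.

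Since messages are self-delimiting, there are at most $2^T$ complete transcripts. One of them, with winner $a$ and rectangle $R_1\times\dots\times R_n$, thus has probability $\prod_i\Pr[{\succ_i}\in R_i]\ge2^{-T}$. Let $\mathcal F_i$ be the family of all prefixes of rankings in $R_i$, including the empty set, and let $f_{i,j}=1-\mu_j(\mathcal F_i)$. If ${\succ_i}\in R_i$, then the whole chain of voter $i$ lies in $\mathcal F_i$. Lemma~\ref{lem:chain} therefore gives
\[
\sum_{i\in N}\sum_{j=1}^Jf_{i,j}\le\frac83\,T\ln2\le2T.
\]
Fix $j\in[J]$ with $\sum_if_{i,j}\le2T/J$. Draw $I$ from $\mu_j$, and let $z(I)$ be the number of voters with $I\notin\mathcal F_i$. Then $\E[z(I)]\le2T/J$. On the other hand, $\Pr[a\in I]\le1/4$, and $\Pr[I=\emptyset]\le1/e$ because $4^j\le m$. So with probability more than $1/3$, Lemma~\ref{lem:line} applies to $I$ and gives $z(I)\ge2n/(D+1)$. Hence, $2T/J\ge2n/(3(D+1))$, which is the claimed bound.

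For tightness, we use Plurality Veto. Each voter names her first choice, which gives that candidate one point. Then the voters, one after another, each remove a point from their least preferred candidate among those that still have one. The candidate who loses the last point wins. This protocol has distortion $3$ \citep{KK22} and uses $2\lceil\log m\rceil$ bits per voter. By Lemma~\ref{lem:subset}, running it on $\min\{n,\lceil4n/(D-1)\rceil\}=O(n/D)$ voters gives distortion at most $D$.
\end{proof}

\section{Conclusion and Open Questions}

We determined, up to logarithmic factors, how much communication a deterministic protocol needs for constant metric distortion in $r$ rounds. Searching poll-based approval ballots uses about $m^{1/r}$ bits per voter, and no protocol has a better exponent. A constant number of further rounds brings the distortion down to $3+\varepsilon$. With unlimited rounds, we obtained the optimal cost up to a constant factor.

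Several finer questions remain. For fixed $r\ge2$, our bounds differ by a factor of $(\log m)^{1/r}$, which stems from the first round of Poll and Search. We also made no attempt to optimize the constant $14$. Can distortion $3+\varepsilon$ be achieved with $m^{1/r+o(1)}$ bits per voter in exactly $r$ rounds? Our protocol for this distortion relies on hands whose existence we showed probabilistically, and an explicit construction would be desirable. Finally, Theorem~\ref{thm:lower} concerns large electorates. When $n$ is much smaller than $m$, a first round of polling already reduces the field to $n$ candidates, and we do not know the exact trade-off in this regime.

\begin{thebibliography}{99}

\bibitem[Ajtai et~al.(1987)]{AKS87}
M.~Ajtai, J.~Koml\'os, and E.~Szemer\'edi.
Deterministic simulation in LOGSPACE.
In \emph{Proceedings of STOC}, 1987.

\bibitem[Anagnostides et~al.(2022)]{AFP22}
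I.~Anagnostides, D.~Fotakis, and P.~Patsilinakos.
Metric-distortion bounds under limited information.
\emph{Journal of Artificial Intelligence Research}, 74, 2022.

\bibitem[Anshelevich et~al.(2018)]{ABEPS18}
E.~Anshelevich, O.~Bhardwaj, E.~Elkind, J.~Postl, and P.~Skowron.
Approximating optimal social choice under metric preferences.
\emph{Artificial Intelligence}, 264, 2018.

\bibitem[Anshelevich and Postl(2017)]{AP17}
E.~Anshelevich and J.~Postl.
Randomized social choice functions under metric preferences.
\emph{Journal of Artificial Intelligence Research}, 58, 2017.

\bibitem[Chen et~al.(2026)]{CCW26}
G.~Chen, Y.~Cheng, and A.~Wang.
Tree Plurality Veto: Voting in few rounds with efficient communication and low metric distortion.
arXiv:2610.24456, 2026.

\bibitem[Conitzer and Sandholm(2005)]{CS05}
V.~Conitzer and T.~Sandholm.
Communication complexity of common voting rules.
In \emph{Proceedings of EC}, 2005.

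\bibitem[Ebadian et~al.(2024)]{EHM24}
S.~Ebadian, D.~Halpern, and E.~Micha.
Metric distortion with elicited pairwise comparisons.
In \emph{Proceedings of IJCAI}, 2024.

\bibitem[Frank and Peters(2026)]{FP26}
F.~Frank and J.~Peters.
A constant metric distortion protocol for approval voting given plurality polls.
arXiv:2608.28340, 2026.

\bibitem[Gkatzelis et~al.(2020)]{GHS20}
V.~Gkatzelis, D.~Halpern, and N.~Shah.
Resolving the optimal metric distortion conjecture.
In \emph{Proceedings of FOCS}, 2020.

\bibitem[Kempe(2020)]{Kem20}
D.~Kempe.
Communication, distortion, and randomness in metric voting.
In \emph{Proceedings of AAAI}, 2020. arXiv:1911.08129.

\bibitem[Kizilkaya and Kempe(2022)]{KK22}
F.~E. Kizilkaya and D.~Kempe.
Plurality Veto: A simple voting rule achieving optimal metric distortion.
In \emph{Proceedings of IJCAI}, 2022.

\bibitem[Kushilevitz and Nisan(1997)]{KN97}
E.~Kushilevitz and N.~Nisan.
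\emph{Communication Complexity}.
Cambridge University Press, 1997.

\bibitem[Mandal et~al.(2019)]{MPSW19}
D.~Mandal, A.~D. Procaccia, N.~Shah, and D.~P. Woodruff.
Efficient and thrifty voting by any means necessary.
In \emph{Proceedings of NeurIPS}, 2019.

\bibitem[Mandal et~al.(2020)]{MSW20}
D.~Mandal, N.~Shah, and D.~P. Woodruff.
Optimal communication-distortion tradeoff in voting.
In \emph{Proceedings of EC}, 2020.

\bibitem[Munagala and Wang(2019)]{MW19}
K.~Munagala and K.~Wang.
Improved metric distortion for deterministic social choice rules.
In \emph{Proceedings of EC}, 2019.

\bibitem[Vadhan(2012)]{Vad12}
S.~P. Vadhan.
Pseudorandomness.
\emph{Foundations and Trends in Theoretical Computer Science}, 7, 2012.

\end{thebibliography}

\end{document}
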